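\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\vol}{\operatorname{vol}}

\title[Dvoretzky covering by polynomial sequences]{Dvoretzky covering by polynomial sequences\\and dilates of real powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For almost every real polynomial $P$ of degree at least three, we prove
that the arcs of length $C/n$ centered at $P(n)\bmod1$ cover every point
of the circle infinitely often, where $C$ is an absolute constant. Only
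the two leading coefficients need to be generic. When the degree is
large, any $C>1$ suffices, which is the threshold for independent
centers. Both results hold in every dimension. We also prove covering at
the rate $C/n$ for $\alpha n^\theta$, for almost every $\theta>1$ and
almost every $\alpha$. For almost every dilate of the squares, the
targets that are not approximated at this rate form a set of Hausdorff
dimension at most $1/2$.
\end{abstract}
\maketitle

\section{Introduction}
Let $k\ge1$ and let $(x_n)$ be a sequence in $\T^k=\R^k/\Z^k$. Given sets
$K_n\subset\R^k$, we say that the translates $x_n+K_n$ \emph{cover}
$\T^k$ if every point of $\T^k$ lies in infinitely many of them. For
independent uniform centers and homothets $K_n$ of a fixed convex body
with $\vol(K_n)=c/n$, covering occurs almost surely when $c>1$ and fails
almost surely when $c<1$. We prove covering at this rate for sequences of
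polynomial growth that depend on two generic parameters.

\subsection{Main results}
Throughout, $|\cdot|$ is the maximum norm and $\|x\|$ is the distance
from $x\in\R^k$ to $\Z^k$. The phrase ``almost every'' refers to Lebesgue
measure. Consider the polynomial
\begin{equation}\label{eq:P}
 P(n)=\alpha n^d+\beta n^{d-1}+P_0(n),\qquad \alpha,\beta\in\R^k,
\end{equation}
where $P_0$ is an arbitrary fixed polynomial of degree at most $d-2$ with
coefficients in $\R^k$.

\begin{theorem}\label{thm:poly}
There is a constant $C=C(k)$ with the following property. If $d\ge3$,
then for almost every $(\alpha,\beta)$,
\[
 \liminf_{n\to\infty}n^{1/k}\|P(n)-\gamma\|\le C
 \qquad\text{for every }\gamma\in\R^k.
\]
If $d=2$, then for almost every $(\alpha,\beta)$, every $\varepsilon>0$
and every $\gamma\in\R^k$, the inequality
$\|P(n)-\gamma\|<n^{-1/k+\varepsilon}$ has infinitely many solutions.
\end{theorem}

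The exponent $1/k$ is optimal, because sets with summable volumes cannot
cover. As the degree grows, we also reach the constant of the independent
model.

\begin{theorem}\label{thm:constant}
Let $\cC\subset\R^k$ be a convex body of volume one, and let $c>1$.
There is $d_0=d_0(\cC,c)$ such that, for $d\ge d_0$ and almost every
$(\alpha,\beta)$, the sets $P(n)+(c/n)^{1/k}\cC$ cover $\T^k$.
\end{theorem}

The exponent of a power sequence can serve as the second parameter. This
gives a covering theorem for dilates.

\begin{theorem}\label{thm:powers}
For almost every $\theta>1$ there is $C(\theta)<\infty$ such that, for
almost every $\alpha\in\R$,
\[
 \liminf_{n\to\infty}n\|\alpha n^\theta-\gamma\|\le C(\theta)
 \qquad\text{for every }\gamma\in\R.
\]
\end{theorem}

\subsection{Previous work and consequences}
Dvoretzky~\cite{Dvoretzky} posed the covering problem for independent
arcs, and Shepp~\cite{Shepp} solved it. The threshold $c=1$ goes back to
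Kahane and Billard; see~\cite[Chapter~11]{Kahane}, and
El~H\'elou~\cite{ElHelou} for higher dimensions. For linear polynomials
the rate $1/n$ is classical. Sharpening a theorem of Chebyshev,
Khintchine showed that $\liminf n\|n\alpha-\gamma\|\le1/\sqrt5$ for every
irrational $\alpha$ and every $\gamma$; see~\cite{Hua}. That argument
rests on the lattice structure of the sequence $(n\alpha)$.

Other covering theorems at or near this rate concern exponentially
growing sequences. Fan--Schmeling--Troubetzkoy~\cite{FST} treated the
doubling map with lengths $n^{-1+\varepsilon}$.
Hauke--Shubin--Stefanescu--Zafeiropoulos~\cite[Theorem~1.1]{HSSZ} obtained
lengths $C/n$ for almost every dilate of a lacunary sequence.
Peres--Yang~\cite[Theorem~1.1]{PY2}, extending~\cite{PY1}, proved that the
largest homothet of $\cC$ missed by the first $N$ lacunary dilates has
volume $(1+o(1))(\log N)/N$. In all of these results, a buffer of
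$O(\log N)$ indices separates the frequencies by a power of $N$, so that
different blocks are almost independent.

A sequence of polynomial growth has no such buffers. Metric discrepancy
bounds, such as Baker's~\cite{Baker}, give covering with lengths
$n^{-1/2+\varepsilon}$. When all coefficients are random, the values of a
polynomial of degree $d$ are $(d+1)$-wise independent modulo one. The
moment method then gives the exponent $1-1/(\lfloor(d+1)/2\rfloor+1)$,
which is $2/3$ for cubics. To our knowledge, the exponent $1$ was not
known for generic polynomials of any fixed degree $d\ge2$.
Theorem~\ref{thm:poly} gives it in all of these degrees.

In~\cite[Problem~1]{HSSZ} it is asked for which $\alpha$ the centers
$\alpha n^2$, and more generally $\alpha n^\theta$, give covering with
lengths $C/n$. Theorem~\ref{thm:powers} shows that almost every $\alpha$
does, for almost every exponent $\theta>1$.

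\subsection{One parameter and two}
Our method does not prove covering for the dilates of a prescribed
sequence, such as the squares. In that case the target itself can be used
as the second parameter, and this bounds the size of the uncovered
set.\footnote{We write $f\ll g$ when $f\le Cg$, and $f\asymp g$ when
$f\ll g\ll f$. The dependence of the constants is specified in each
section.}

\begin{theorem}\label{thm:one}
Let $A\ge1$, and let $(a_n)$ be a real sequence with $a_n\asymp n^A$ and
$a_{n+1}-a_n\gg n^{A-1}$. For almost every $\alpha\in\R^k$,
\[
 \dim_{\mathrm H}\Bigl\{\gamma\in\T^k:
 \lim_{n\to\infty}n^{1/k}\|a_n\alpha-\gamma\|=\infty\Bigr\}
 \le\frac{k^2}{k+1}.
\]
\end{theorem}

Three further questions are left open here. We do not remove the factor
$n^\varepsilon$ for quadratics. We do not prove that covering fails for
small constants. We also do not obtain the maximal-gap asymptotics
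of~\cite{PY2} for sequences of polynomial growth.

\subsection{Proof strategy and organization}
Take $k=1$ and fix a target. Since a net of targets has $O(M)$ points,
it suffices to show that the first $M$ arcs miss the target with
probability $o(1/M)$. By the second moment method, a single dyadic block
of indices misses it with probability $O(1/C)$. The difficulty is to
multiply these bounds. The set $E$ of parameters that have survived so
far is very sparse, and an unconditional variance bound says nothing
about such a set.

We prove a variance bound on $E$ itself, assuming only that the
$W$-neighborhood of $E$ has measure $O(W^\kappa\vol E)$ for some
$\kappa<1/2$. With two parameters, the hitting sets are strips around
lines of distinct slopes. The variance on $E$ is controlled by the number
of crossings of these lines near $E$. That number is controlled in turn
by a variance at a coarser scale. For $\kappa<1/2$ the two estimates
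combine into a contraction. The hypothesis on $E$ is then supplied by
induction, because a neighborhood of the current survivors lies within
the survivors of an earlier stage. The outcome is a survival probability
$O(M^{-\kappa d})$, which is $o(1/M)$ when $d\ge3$.

The first of the two estimates is a weighted form of the high--low
inequality of Roth~\cite{Roth} and Guth--Solomon--Wang~\cite{GSW}; see
Cohen--Pohoata--Zakharov~\cite{CPZ} for its use in proving that
incidences exist. Sorting crossings by angle follows
C\'ordoba~\cite{Cordoba}. Davidson's second-order theory of line
processes~\cite{Davidson} suggested that distinct slopes could replace
independence. The blocks and buffers in Section~\ref{sec:constant} are
modeled on those of~\cite{PY1,PY2}.

Section~\ref{sec:variance} proves the variance bound.
Section~\ref{sec:linear} derives the avoidance estimate for linear
families, Theorem~\ref{thm:one}, and Theorem~\ref{thm:poly} with a
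constant that depends on $d$. Section~\ref{sec:powers} proves
Theorem~\ref{thm:powers}. Section~\ref{sec:constant} proves
Theorem~\ref{thm:constant} and removes the dependence on $d$.

\section{A variance estimate on sparse sets}\label{sec:variance}
Fix $\Lambda\ge1$ and
\[
 0<\kappa<\frac{k}{k+1},\qquad \sigma=k-(k+1)\kappa>0.
\]
In this section, implied constants depend only on $k,\kappa,\Lambda$.

\subsection{Lines, crossings and neighborhoods}
Let $N\ge1$ be an integer and put $D=N^{1/k}$. A \emph{configuration}
consists of slopes $s_n\in[0,1]$, speeds $r_n\ge1$ and sets
$\Gamma_n\subset\R^k$, where $n$ runs over $N$ indices, such that
\begin{equation}\label{eq:config}
 |s_n-s_{n'}|\ge\frac1{\Lambda N}\quad(n\ne n'),\qquad
 |p-p'|\ge D\quad(p,p'\in\Gamma_n,\ p\ne p').
\end{equation}
No upper bound on the speeds is imposed. A \emph{line} of index $n$ is
one of the affine maps
\[
 \ell(z)=r_n(x+s_ny)-p,\qquad p\in\Gamma_n,\quad
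 z=(x,y)\in\R^k\times\R^k.
\]
Its zero set is the graph of an affine function $x=x_\ell(y)$. We write
$r_\ell=r_n$ and $s_\ell=s_n$.

Let $\psi$ be the convolution of $\1_{[-1/2,1/2]^k}$ with a fixed smooth
probability density that is positive exactly on $(-1,1)^k$. Then $\psi$
is positive exactly on $(-3/2,3/2)^k$, it has integral one, and its
integer translates sum to one. The numbers $D2^{-i}$, $i=0,1,\ldots$,
will be called \emph{scales}. For a scale $w$ and a set $I$ of indices,
define
\[
 F^I_w(z)=w^{-k}\sum_{\ell\text{ of index in }I}\psi(\ell(z)/w).
\]
We omit $I$ when it contains all the indices. By \eqref{eq:config},
\begin{equation}\label{eq:top}
 F^I_D\ll\frac{\#I}{N}.
\end{equation}
If every $\Gamma_n$ is a translate of $D\Z^k$, then $F_D\equiv1$.

For a nonempty compact set $E\subset\R^{2k}$, let $E_W$ be its closed
$W$-neighborhood, and put
\begin{equation}\label{eq:m}
 W_*=D^{k+1},\qquad m(E)=\sup_{1\le W\le W_*}W^{-\kappa}\vol(E_W).
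\end{equation}

\begin{proposition}\label{prop:variance}
For every configuration, every nonempty compact set $E$ and every scale
$w\ge1$,
\[
 \int_E|F_w-F_D|^2\,dz\ll w^{-\sigma}m(E).
\]
\end{proposition}

Fix the configuration and $E$ for the rest of the section. For $W\ge1$
set
\[
 V(W)=m(E)\,W^\kappa\max\{1,W/W_*\}^{2k-\kappa}.
\]
A maximal $2W$-separated subset of $E$ shows that
$\vol(E_{tW})\le(3t)^{2k}\vol(E_W)$ for $t\ge1$. Hence, for $W,t\ge1$,
\begin{equation}\label{eq:V1}
 \vol(E_W)\ll V(W),\qquad V(tW)\le t^{2k}V(W).
\end{equation}
Treating $W\le W_*$ and $W>W_*$ separately, we also get
\begin{equation}\label{eq:V2}
 V(W+U)\ll(1+U/W)^\kappa V(W)\qquad\text{whenever }0\le U\ll W_*.
\end{equation}

Let $\delta$ range over the numbers $2^{-i}$ in $[1/(\Lambda N),1]$, and
put
\[
 U_\delta=\delta^{-(k+1)/k}\ll W_*.
\]
An ordered pair of lines $(\ell,\ell')$ is a \emph{$\delta$-pair} if
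$\delta/2<|s_\ell-s_{\ell'}|\le\delta$. Any two lines of different
indices form a $\delta$-pair for exactly one $\delta$. For such a pair,
$z\mapsto(\ell(z),\ell'(z))$ is an affine bijection of $\R^{2k}$ with
absolute Jacobian
\[
 J_{\ell\ell'}=(r_\ell r_{\ell'}|s_\ell-s_{\ell'}|)^k.
\]
Solving first for $y$ and then for $x$ shows that its inverse is
$(6/\delta)$-Lipschitz. In particular, if $z_{\ell\ell'}$ is the common
zero of $\ell$ and $\ell'$, then
\begin{equation}\label{eq:cross}
 |z-z_{\ell\ell'}|\le\frac6\delta\max\{|\ell(z)|,|\ell'(z)|\}.
\end{equation}

We measure the crossings and the lines near $E$ by
\[
 X(\delta,W)=\sum_{\substack{\delta\text{-pairs }(\ell,\ell')\\
                 z_{\ell\ell'}\in E_W}}J_{\ell\ell'}^{-1},\qquad
 Y(W)=\sum_\ell r_\ell^{-k}\vol\{y:(x_\ell(y),y)\in E_W\}.
\]
Both quantities are dominated by smoothed counts. Let $\cI_\delta$ be the
partition of the indices according to the interval
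$[i\delta,(i+1)\delta)$ that contains $s_n$. Each class has
$O(\delta N)$ elements, so \eqref{eq:top} gives
\begin{equation}\label{eq:classes}
 \sum_{I\in\cI_\delta}(F_D^I)^2\ll\delta.
\end{equation}

\begin{lemma}\label{lem:dominate}
For every scale $w$ and every $W\ge1$,
\[
 X(\delta,W)\le3\sum_{I\in\cI_\delta}\int_{E_{W+9w/\delta}}(F^I_w)^2\,dz,
 \qquad
 Y(W)\le\int_{E_{W+2w}}F_w\,dz.
\]
\end{lemma}
\begin{proof}
For a $\delta$-pair, the function $w^{-2k}\psi(\ell/w)\psi(\ell'/w)$ has
integral $J_{\ell\ell'}^{-1}$. By \eqref{eq:cross}, its support lies in
$E_{W+9w/\delta}$ when $z_{\ell\ell'}\in E_W$. The two indices belong to
equal or adjacent classes, and the first bound follows from
$2ab\le a^2+b^2$.

For fixed $y$, the function $x\mapsto w^{-k}\psi(\ell(x,y)/w)$ has
integral $r_\ell^{-k}$ and is supported within $2w$ of $x_\ell(y)$.
Integration in $y$ gives the second bound.
\end{proof}

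Define
\begin{equation}\label{eq:Q}
 Q=\max\Bigl\{1,\ \sup_{W\ge1}\frac{Y(W)}{V(W)},\
     \max_\delta\sup_{W\ge U_\delta}\frac{X(\delta,W)}{\delta V(W)}\Bigr\}.
\end{equation}
Lemma~\ref{lem:dominate} with $w=D$, together with \eqref{eq:top},
\eqref{eq:V1} and \eqref{eq:classes}, shows that $Q$ is finite. The bound
obtained in this way depends on $N$. We shall prove that $Q\ll1$.

\subsection{Variance from crossings}
\begin{lemma}\label{lem:highlow}
Let $\cI$ be any partition of the indices. For every scale $w\ge1$ and
every $W\ge1$,
\[
 \sum_{I\in\cI}\int_{E_W}|F^I_w-F^I_D|^2\,dz\ll Q\,w^{-k}\,V(W+w^{k+1}).
\]
\end{lemma}
\begin{proof}
We may assume that $w\le D/2$. Put $W'=W+w^{k+1}$. We first show that
\begin{equation}\label{eq:onescale}
 \sum_{I\in\cI}\int_{E_W}|F^I_w-F^I_{2w}|^2\,dz\ll Q\,w^{-k}V(W').
\end{equation}
The function $g(t)=\psi(t)-2^{-k}\psi(t/2)$ has integral zero and
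vanishes for $|t|\ge3$. Moreover,
\[
 F^I_w-F^I_{2w}=w^{-k}\sum_{\ell\text{ of index in }I}g(\ell/w).
\]
Mollifying the indicator of $E_{W+W'}$ at scale $W'$ gives a smooth
function $\chi$ with $\1_{E_W}\le\chi\le\1_{E_{3W'}}$, whose second
derivatives are $O(W'^{-2})$. Replace $\1_{E_W}$ by $\chi$ in
\eqref{eq:onescale} and expand the squares.

Consider first the pairs of lines with the same index. At a given point,
only $O(1)$ lines of one index satisfy $|\ell|\le3w$. These pairs
therefore contribute
\[
 \ll w^{-2k}\sum_\ell\vol\bigl(E_{3W'}\cap\{|\ell|\le3w\}\bigr)
 \ll w^{-k}Y(6W')\ll Q\,w^{-k}V(W').
\]

Now let $(\ell,\ell')$ be a $\delta$-pair. Let $h(t,t')$ be the value of
$\chi$ at the point where $\ell=wt$ and $\ell'=wt'$. Then
\[
 w^{-2k}\int\chi\,g(\ell/w)g(\ell'/w)\,dz
 =J_{\ell\ell'}^{-1}\iint h(t,t')g(t)g(t')\,dt\,dt'.
\]
Since $\int g=0$, we may replace $h(t,t')$ by
$h(t,t')-h(t,0)-h(0,t')+h(0,0)$. The second derivatives of $h$ are
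$O((w/(\delta W'))^2)$, and $W'\ge w^{k+1}$. Thus the pair contributes
\[
 O\bigl(J_{\ell\ell'}^{-1}\min\{1,(\delta w^k)^{-2}\}\bigr).
\]
By \eqref{eq:cross}, it contributes nothing unless
$z_{\ell\ell'}\in E_{3W'+18w/\delta}$. We have $w/\delta\le w^{k+1}$ when
$\delta w^k\ge1$, and $w/\delta\le U_\delta$ otherwise. Hence, by
\eqref{eq:Q}, \eqref{eq:V1} and \eqref{eq:V2},
\[
 X(\delta,3W'+18w/\delta)\le X(\delta,21W'+18U_\delta)
 \ll Q\delta\bigl(1+(\delta w^k)^{-\kappa(k+1)/k}\bigr)V(W').
\]
The pairs with different indices therefore contribute at most a constant
times
\[
 Q\,V(W')\sum_\delta\delta\min\{1,(\delta w^k)^{-2}\}
       \bigl(1+(\delta w^k)^{-\kappa(k+1)/k}\bigr).
\]
Because $\kappa(k+1)/k<1$, the terms decay geometrically on both sides of
$\delta=w^{-k}$, and the sum is $O(w^{-k})$. This proves
\eqref{eq:onescale}.

Apply \eqref{eq:onescale} at each scale $2^iw<D$. By \eqref{eq:V2},
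\[
 (2^iw)^{-k}V\bigl(W+(2^iw)^{k+1}\bigr)\ll2^{-i\sigma}w^{-k}V(W').
\]
The lemma follows from Minkowski's inequality, since
$\sum_i2^{-i\sigma/2}\ll1$.
\end{proof}

\subsection{Crossings from variance}
\begin{lemma}\label{lem:Q}
We have $Q\ll1$.
\end{lemma}
\begin{proof}
Let $L\ge2$ be a parameter. The implied constants below do not depend on
$L$. Fix $\delta$ and $W\ge U_\delta$, and let $w$ be the largest scale
not exceeding $L\delta^{-1/k}$. Either $w=D$, or
$w>L\delta^{-1/k}/2$. In both cases $w\ge1$. The number
$U=9w/\delta+w^{k+1}$ satisfies
\[
 U\le10L^{k+1}U_\delta\le10L^{k+1}W.
\]
It also satisfies $U\ll W_*$, since $w\le D$ and $\delta\ge1/(\Lambda N)$.
Therefore \eqref{eq:V2} gives
\[
 V(W+U)\ll L^{(k+1)\kappa}V(W).
\]

In the first bound of Lemma~\ref{lem:dominate}, use
$(F_w^I)^2\le2(F_D^I)^2+2|F_w^I-F_D^I|^2$. The first term is controlled
by \eqref{eq:classes}. The second vanishes if $w=D$. Otherwise
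$w^{-k}\ll L^{-k}\delta$, and Lemma~\ref{lem:highlow} applies. In either
case,
\[
 X(\delta,W)\ll(\delta+QL^{-k}\delta)\,V(W+U)
 \ll(L^k+L^{-\sigma}Q)\,\delta V(W).
\]

To bound $Y(W)$ for $W\ge1$, make the same choices with $\delta=1$. Use
the second bound of Lemma~\ref{lem:dominate} and the inequality
$F_w\ll1+|F_w-F_D|^2$. This gives
\[
 Y(W)\ll(L^k+L^{-\sigma}Q)V(W).
\]
Hence $Q\le C_1(L^k+L^{-\sigma}Q)$ with $C_1=C_1(k,\kappa,\Lambda)$.
Choose $L$ so that $C_1L^{-\sigma}\le1/2$. Since $Q$ is finite, it
follows that $Q\le2C_1L^k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:variance}]
Apply Lemma~\ref{lem:highlow} with the trivial partition and $W=1$. We
have $Q\ll1$ by Lemma~\ref{lem:Q}, and
$V(1+w^{k+1})\ll w^{(k+1)\kappa}m(E)$.
\end{proof}

\subsection{Two hitting estimates}
The first estimate will be used for large targets and the second for
small ones.

\begin{lemma}\label{lem:large}
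Let $4\le h\le D$ and $c_0>0$. Suppose that, on $E$, we have
$F_D\ge c_0$ and $|\ell|\ge h$ for every line $\ell$. Then
\[
 \vol(E)\ll c_0^{-2}h^{-\sigma}m(E).
\]
\end{lemma}
\begin{proof}
Choose a scale $w\in(h/4,h/2]$. Then $F_w=0$ on $E$, and
Proposition~\ref{prop:variance} gives the claim.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose that $D>2$ and that every $\Gamma_n$ is a translate of $D\Z^k$.
Let $K\subset[-1,1]^k$ be compact with volume $q$, and put
$T=\bigcup_\ell\ell^{-1}(K)$. For every scale $w\ge1$,
\[
 \vol(T\cap E_{3w})\ge q\vol(E)
       -O\bigl((qw^{-\sigma/2}+q^2w^\kappa)\,m(E)\bigr).
\]
\end{lemma}
\begin{proof}
Fix $\ell$ and $y$. If some $(x,y)\in E$ has $\psi(\ell(x,y)/w)>0$, then
the whole fiber of $\ell^{-1}(K)$ over $y$ lies in $E_{3w}$. This fiber
has volume $qr_\ell^{-k}$, while $w^{-k}\psi(\ell/w)$ has integral
$r_\ell^{-k}$ in $x$. Consequently
\[
 \sum_\ell\vol(\ell^{-1}(K)\cap E_{3w})\ge q\int_EF_w\,dz
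 \ge q\vol(E)-O(qw^{-\sigma/2}m(E)).
\]
The last step uses $F_D\equiv1$, Cauchy--Schwarz,
Proposition~\ref{prop:variance} and $\vol(E)\le m(E)$.

Distinct lines of one index give disjoint sets $\ell^{-1}(K)$. For a
$\delta$-pair, the intersection has volume $q^2J_{\ell\ell'}^{-1}$. By
\eqref{eq:cross}, it meets $E_{3w}$ only if
$z_{\ell\ell'}\in E_{3w+6U_\delta}$. By Lemma~\ref{lem:Q}, the pairwise
intersections inside $E_{3w}$ have total volume at most
\[
 q^2\sum_\delta X(\delta,3w+6U_\delta)
 \ll q^2m(E)\sum_\delta\delta\,(w+U_\delta)^\kappa\ll q^2w^\kappa m(E).
\]
Bonferroni's inequality completes the proof.
\end{proof}

A linear change of coordinates multiplies all volumes by the same factor.
When applying these two lemmas, we may therefore compute $\vol(E)$,
$\vol(T\cap E_{3w})$ and $m(E)$ in the original parameter space. The
neighborhoods $E_W$ are always formed in the coordinates $(x,y)$.

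\section{Linear families}\label{sec:linear}
Let $A\ge1$ and $0\le B\le A$. Consider positive sequences $(u_n)$ and
$(v_n)$ such that
\begin{equation}\label{eq:regular}
 u_n\asymp n^A,\qquad v_n\asymp n^B,\qquad
 \Bigl|\frac{v_n}{u_n}-\frac{v_{n'}}{u_{n'}}\Bigr|\gg n^{B-A-1}
 \quad(n<n'\le2n).
\end{equation}
The monomials $u_n=n^A$ and $v_n=n^B$ satisfy \eqref{eq:regular} whenever
$B<A$. In this section, implied constants may depend on $k$, $\kappa$ and
the two sequences. Put $b=B+1/k$ and
\[
 \cB_j=\{(\alpha,\beta):|\alpha|\le2^{-j(A+1/k)},\ |\beta|\le2^{-jb}\}.
\]

\subsection{The avoidance estimate}
\begin{proposition}\label{prop:avoid}
Assume \eqref{eq:regular}, and let $0<\kappa<k/(k+1)$. There is $C\ge1$
such that, for every $n_0$, there is $H<\infty$ with the following
property. Let $J\ge0$ be an integer, let $\phi_n\in\R^k$ be arbitrary,
and let $\Omega_1,\Omega_2\subset\R^k$ be closed cubes of sides $1$ and
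$R\ge\max\{1,2^{J(1-B)}\}$. Then the set
\[
 G=\{(\alpha,\beta)\in\Omega_1\times\Omega_2:
   \|u_n\alpha+v_n\beta+\phi_n\|\ge Cn^{-1/k}
   \text{ for }n_0\le n<2^{J+1}\}
\]
satisfies $\vol(G+\cB_J)\le HR^k2^{-\kappa bJ}$.
\end{proposition}
\begin{proof}
We may assume that $G$ is nonempty. Put $p_j=\vol(G+\cB_j)$. We prove by
induction that
\begin{equation}\label{eq:induction}
 p_j\le HR^k2^{-\kappa bj}\qquad(0\le j\le J).
\end{equation}
Choose $j_0$ with $2^{j_0}\ge\max\{n_0,C^k\}$. Since $p_j\ll R^k$, the
bound holds for $j<j_0$ if $H\ge1$ is large enough in terms of $j_0$.

Let $j_0\le j\le J$. Put $N=2^j$ and $D=N^{1/k}$, and consider the
indices $N\le n<2N$. Let $u$ be the minimum of $u_n$ and $t$ the maximum
of $v_n/u_n$ over these indices. Set
\[
 x=Du\,\alpha,\quad y=Dut\,\beta,\quad r_n=\frac{u_n}u,\quad
 s_n=\frac{v_n}{tu_n},\quad\Gamma_n=D(\Z^k-\phi_n).
\]
By \eqref{eq:regular}, this is a configuration with $\Lambda\ll1$ and
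$r_n\ll1$. Its lines are the maps $D(u_n\alpha+v_n\beta+\phi_n-a)$ with
$a\in\Z^k$. In the coordinates $(x,y)$, the box $\cB_j$ lies between two
fixed multiples of the unit cube.

Let $E=G+\cB_j$. Every line satisfies $|\ell|\ge C/2$ on $G$. It
therefore satisfies $|\ell|\ge C/4$ on $E$, provided $C$ is large. Since
$F_D\equiv1$, Lemma~\ref{lem:large} gives
\begin{equation}\label{eq:step}
 p_j\ll C^{-\sigma}m(E).
\end{equation}

To estimate $m(E)$, let $1\le W\le N^{1+1/k}$. There is a constant
$C_2\ge2$ such that $E_W\subset G+C_2W\cB_j$. Let $\tau\ge1$ be the least
integer with $2^{b\tau}\ge C_2W$, so that $2^{b\tau}\asymp W$. If
$\tau\le j$, then $C_2W\cB_j\subset\cB_{j-\tau}$, and the induction
hypothesis gives
\[
 W^{-\kappa}\vol(E_W)\le W^{-\kappa}p_{j-\tau}\ll HR^k2^{-\kappa bj}.
\]
If $\tau>j$, then $W\gg2^{bj}$. The box $C_2W\cB_j$ has sides
$O(N^{1-A})=O(1)$ in $\alpha$ and $O(N^{1-B})=O(R)$ in $\beta$. Thus
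$\vol(E_W)\ll R^k$, and the same bound follows.

We conclude from \eqref{eq:step} that
$p_j\ll C^{-\sigma}HR^k2^{-\kappa bj}$. The implied constant does not
depend on $C$, $H$ or $n_0$. A sufficiently large $C$ therefore gives
\eqref{eq:induction}.
\end{proof}

\subsection{Covering}
\begin{theorem}\label{thm:linear}
Assume \eqref{eq:regular}. If $B>1$, there is $C'<\infty$ such that, for
every sequence $(\phi_n)$ in $\R^k$ and all $(\alpha,\beta)$ outside a
set of Hausdorff dimension less than $2k$,
\[
 \liminf_{n\to\infty}n^{1/k}\|u_n\alpha+v_n\beta+\phi_n-\gamma\|\le C'
 \qquad\text{for every }\gamma\in\R^k.
\]
If $B=1$, then for every $(\phi_n)$, almost every $(\alpha,\beta)$, every
$\varepsilon>0$ and every $\gamma$, we have
$\|u_n\alpha+v_n\beta+\phi_n-\gamma\|<n^{-1/k+\varepsilon}$ infinitely
often.
\end{theorem}
\begin{proof}
Suppose that $B>1$. Then $b>(k+1)/k$, so we can choose $\kappa<k/(k+1)$
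with $\kappa b>1$. Take $C$ from Proposition~\ref{prop:avoid} and put
$C'=2C$. Fix $n_0$ and a unit cube in $\R^{2k}$. Let $Z$ be the set of
pairs in this cube for which some $\gamma$ satisfies
\[
 \|u_n\alpha+v_n\beta+\phi_n-\gamma\|\ge2Cn^{-1/k}\qquad(n\ge n_0).
\]
The exceptional set is contained in a countable union of such sets.

For each $J$, choose a $2^{-(J+1)/k}$-dense set of $O(2^J)$ points
$\gamma'\in\T^k$. Then $Z$ is contained in the union of the sets $G$ that
correspond to the shifts $\phi_n-\gamma'$.
Proposition~\ref{prop:avoid} with $R=1$ gives
\[
 \vol(Z+\cB_J)\ll H2^{-(\kappa b-1)J}.
\]
The box $\cB_J$ contains the cube of radius $2^{-J(A+1/k)}$. Hence the
upper box dimension of $Z$ is at most $2k-(\kappa b-1)/(A+1/k)$.

Now suppose that $B=1$. It suffices to treat a fixed
$0<\varepsilon<1/k$. Choose $\kappa<k/(k+1)$ with
$\kappa b>1-k\varepsilon$. Define $Z$ using the lower bound
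$n^{-1/k+\varepsilon}$, and increase $n_0$ so that
$n_0^\varepsilon\ge2C$. It is now enough to take the points $\gamma'$ to
be $\frac12\,2^{(J+1)(\varepsilon-1/k)}$-dense, which requires
$O(2^{(1-k\varepsilon)J})$ points. Thus
$\vol(Z)\ll H2^{(1-k\varepsilon-\kappa b)J}$ for every $J$, and $Z$ is a
null set.
\end{proof}

Taking $u_n=n^d$, $v_n=n^{d-1}$ and $\phi_n=P_0(n)$ proves
Theorem~\ref{thm:poly}, except that the constant may still depend on $d$.

\subsection{A single dilation parameter}
\begin{proof}[Proof of Theorem~\ref{thm:one}]
The sequences $u_n=a_n$ and $v_n=1$ satisfy \eqref{eq:regular} with
$B=0$. Fix $\kappa<k/(k+1)$ and take $C$ from
Proposition~\ref{prop:avoid}. Fix $n_0$ and a unit cube $\Omega_1$, and
put
\[
 Z(\alpha)=\{\gamma\in\T^k:\|a_n\alpha-\gamma\|\ge2Cn^{-1/k}
             \text{ for all }n\ge n_0\}.
\]
Let $f_J(\alpha)$ be the volume of the $\rho_J$-neighborhood of
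$Z(\alpha)$, where $\rho_J=2^{-(J+1)/k}$. Every point $\gamma$ of this
neighborhood satisfies $\|a_n\alpha-\gamma\|\ge Cn^{-1/k}$ for
$n_0\le n<2^{J+1}$.

Apply Proposition~\ref{prop:avoid} with $\beta=-\gamma$, $\phi_n=0$ and
$R=2^J$. The conditions defining $G$ are $\Z^k$-periodic in $\beta$.
Dividing by $R^k$, we obtain
\[
 \int_{\Omega_1}f_J(\alpha)\,d\alpha\le H2^{-\kappa J/k}\ll H\rho_J^\kappa.
\]
By Markov's inequality and Borel--Cantelli, almost every
$\alpha\in\Omega_1$ satisfies $f_J(\alpha)\le J^2\rho_J^\kappa$ for all
large $J$. For these $\alpha$, the upper box dimension of $Z(\alpha)$ is
at most $k-\kappa$. The set in the theorem is contained in the union of
the sets $Z(\alpha)$ over $n_0$. Finally, let $\kappa$ increase to
$k/(k+1)$ along a sequence.
\end{proof}

\section{Dilates of real powers}\label{sec:powers}
Here $k=1$. The level sets of $\alpha n^\theta$ are straight lines in the
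variables $(\log\alpha,\theta)$, so Section~\ref{sec:variance} applies
without any approximation. The spacing of these lines varies with the
parameters, and we let the radius of our neighborhoods vary with it.

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
By symmetry we may take $\alpha=e^a>0$. Fix $1<\theta_0<\theta_1$ and
choose
\[
 2<b<\theta_0+1,\qquad 1/b<\kappa'<\kappa<1/2.
\]
The implied constants and the large constant $C$ will depend only on
these choices. Fix also $\Omega=[a_0,a_1]\times[\theta_0,\theta_1]$ and
$n_0$. For $\gamma\in[0,1)$ and an integer $J\ge0$, put
\[
 G=\{(a,\theta)\in\Omega:\|e^an^\theta-\gamma\|\ge C/n
       \text{ for }n_0\le n<2^{J+1}\}.
\]
We shall prove that $\vol(G)\le H2^{-\kappa'bJ}$, where $H$ does not
depend on $\gamma$ or $J$. Since $\kappa'b>1$, the net argument in the
proof of Theorem~\ref{thm:linear} then shows that almost every point of
$\Omega$ satisfies $\liminf n\|e^an^\theta-\gamma\|\le2C$ for all
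$\gamma$. Countable unions and Fubini's theorem give the result.

For $\omega=(a,\theta)$ define
\[
 \lambda_j(\omega)=a+\theta j\log2,\qquad
 |\omega|_j=\max\{|\lambda_j(\omega)|,|\theta|\},\qquad
 \rho_j(\omega)=2^{-j}e^{-\lambda_j(\omega)},
\]
and
\[
 U_j(W)=\bigcup_{\omega\in G}
   \{\omega':|\omega'-\omega|_j\le W\rho_j(\omega)\},\qquad
 p_j=\vol(U_j(1)).
\]
We have $|\cdot|_{j-\tau}\le(1+\tau)|\cdot|_j$ and
$\rho_{j-\tau}(\omega)=2^{(\theta+1)\tau}\rho_j(\omega)$. Since
$b<\theta_0+1$, there is $0<c_1\le1$ such that
\begin{equation}\label{eq:nest}
 U_j(W)\subset U_{j-\tau}(1)\qquad\text{whenever }W\le c_12^{b\tau}.
\end{equation}
We prove by induction that $p_j\le H2^{-\kappa'bj}$ for $0\le j\le J$.
By the choice of $H$, we may assume that $j$ is large in terms of
$\Omega$, $n_0$ and $C$.

Put $N=2^j$. For each integer $i$ such that
\[
 G^i=\{\omega\in G:i\le\lambda_j(\omega)\le i+1\}
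\]
is nonempty, we have $e^i\ge e^{a_0-1}N^{\theta_0}$. Put $S=Ne^i/30$ and
use the coordinates $(x,y)=S(\lambda_j(\omega),\theta)$. For
$N\le n<2N$,
\[
 S\log(e^an^\theta)=x+s_ny,\qquad s_n=\log(n/N).
\]
These slopes lie in $[0,1]$ and are $1/(2N)$-separated. The points
$S\log(h+\gamma)$, with $h\in\Z$ and $h+\gamma\ge e^{i-1}$, are
$(N/10)$-dense in $[S(i-1),\infty)$. Let $\Gamma$ be a maximal
$N$-separated subset of them. It is $(11N/10)$-dense in the same
half-line. Taking $r_n=1$ and $\Gamma_n=\Gamma$ gives a configuration
with $D=N$ and $\Lambda=2$.

Let $E^i$ be the unit neighborhood of $G^i$ in the coordinates $(x,y)$.
On $E^i$ we have $x+s_ny\ge Si-2\ge S(i-1)$, and hence
\[
 F_D\ge\min_{|t|\le11/10}\psi(t)>0.
\]
For $\omega\in G^i$, the number $t=e^an^\theta$ lies in
$[e^i,e^{i+1}2^{\theta_1}]$. It is at distance at least $C/(2N)$ from
every $h+\gamma$. Every line of index $n$ therefore satisfies
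\[
 |\ell(\omega)|\ge S\log\Bigl(1+\frac C{2Nt}\Bigr)\ge\frac{SC}{4Nt}\gg C.
\]
Moving within distance one changes $\ell$ by at most $2$. For large $C$,
Lemma~\ref{lem:large} now gives
\begin{equation}\label{eq:strip}
 \vol(E^i)\ll C^{-\sigma}\sum_WW^{-\kappa}\vol(E^i_W),
\end{equation}
where $W$ runs over the powers of two in $[1,N^2]$.

On $G^i$ we have $\rho_j\le1/S\le90\rho_j$. Thus the sets $E^i$ cover
$U_j(1)$, and $E^i_W\subset U_j(180W)$. For $W\le N^2$, the values of
$\lambda_j$ on $E^i_W$ lie within $2N^2/S=60Ne^{-i}$ of $[i,i+1]$. This
distance is less than $1/2$ for large $j$, because $\theta_0>1$. So, for
fixed $W$, no point belongs to more than three of the sets $E^i_W$.
Summing \eqref{eq:strip} over $i$ yields
\[
 p_j\ll C^{-\sigma}\sum_WW^{-\kappa}\vol(U_j(180W)).
\]
For each $W$, let $\tau\ge1$ be the least integer with
$c_12^{b\tau}\ge180W$. Then $2^{b\tau}\ll W\le2^{2j}$. Since $b>2$, this
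implies $\tau\le j$ for large $j$. By \eqref{eq:nest} and the induction
hypothesis,
\[
 p_j\ll C^{-\sigma}H2^{-\kappa'bj}\sum_WW^{\kappa'-\kappa}
 \ll C^{-\sigma}H2^{-\kappa'bj}.
\]
A sufficiently large $C$ closes the induction. Since $G\subset U_J(1)$,
the proof is complete.
\end{proof}

\section{The constant in large degree}\label{sec:constant}
When $d$ is large, a small relative increase in $n$ multiplies the
frequencies by a large factor. We can then use short blocks, in each of
which a hit is unlikely. Lemma~\ref{lem:small} shows that such a block
removes almost exactly the expected proportion of the survivors.

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
We prove the statement for $P(n)=\alpha n^d+\beta n^{d-1}+\phi_n$, where
$(\phi_n)$ is an arbitrary sequence in $\R^k$. A translation of $\cC$ can
be absorbed into $\phi_n$, so we assume that
$0\in\operatorname{int}\cC$. Choose $1<c_3<c_2<c_1<c$. Then choose
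$0<\varepsilon\le1/4$ so small that $c_3<(1-\varepsilon)^2c_2$ and
\begin{equation}\label{eq:margins}
 c_2^{1/k}\cC+[-2\varepsilon,2\varepsilon]^k
   \subset c_1^{1/k}\operatorname{int}\cC,\qquad
 c_1^{1/k}\cC+[-\varepsilon,\varepsilon]^k\subset c^{1/k}\cC.
\end{equation}
We use Section~\ref{sec:variance} with $\kappa=1/4$ and $\Lambda=4$. Let
$C_3$ be the implied constant in Lemma~\ref{lem:small}, and fix
$w_0\ge1$ with $4C_3w_0^{-\sigma/2}\le\varepsilon/2$. Put
\[
 \eta=d^{-1/2},\qquad \mu=1+c_3\eta,\qquad R=(1+\eta)^{d-1},\qquad
 \zeta=\frac{8}{\varepsilon\eta^2}(1+\varepsilon\eta)^{-d}.
\]
As $d\to\infty$, we have $\eta\to0$, $\zeta\to0$ and $R\to\infty$. Take
$d\ge5$ large enough in terms of the preceding choices. In particular,
we require
\begin{equation}\label{eq:dlarge}
 \mu\le2\le R^\kappa,\qquad \zeta\le\frac1{12w_0},\qquad
 4C_3c_2\eta\,(2w_0)^\kappa\le\frac\varepsilon2.
\end{equation}

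Let $M_j=(1+\eta)^j$. Fix $n_0$ and a closed unit cube
$\Omega\subset\R^{2k}$. For $\gamma\in\T^k$ and an integer $J\ge0$,
define
\[
 G=\{(\alpha,\beta)\in\Omega:
 \gamma\notin P(n)+(c_1/n)^{1/k}\operatorname{int}\cC\ (\mathrm{mod}\ \Z^k)
 \text{ for }n_0\le n\le M_J\}.
\]
Set
\[
 \cB_j=\{(\alpha,\beta):|\alpha|\le\varepsilon M_j^{-d-1/k},\
          |\beta|\le\varepsilon M_j^{1-d-1/k}\},\qquad
 p_j=\vol(G+\cB_j),
\]
so that $R\cB_j\subset\cB_{j-1}$. We claim that
\begin{equation}\label{eq:sharp}
 p_j\le H\mu^{-j}\qquad(0\le j\le J),
\end{equation}
with $H$ independent of $\gamma$ and $J$. We argue by induction. As
before, we may assume that $G$ is nonempty and that $j$ is large in terms
of $d$, $n_0$ and the constants already fixed.

Put $M_-=(1+\varepsilon\eta)M_{j-1}$, and use only the indices
$M_-<n\le M_j$. Their number $N$ satisfies
\[
 N=(1-\varepsilon)\eta M_{j-1}+O(1)\ge\eta M_j/4.
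\]
With $D=N^{1/k}$, set
\[
 x=DM_-^d\Bigl(\alpha+\frac\beta{M_j}\Bigr),\qquad
 y=DM_-^d\,\frac{\eta\beta}{M_j},\qquad
 r_n=\Bigl(\frac n{M_-}\Bigr)^d,\qquad
 s_n=\frac1\eta\Bigl(\frac{M_j}n-1\Bigr),
\]
and $\Gamma_n=D(\Z^k+\gamma-\phi_n)$. The slopes lie in $[0,1]$ and are
$1/(\eta M_j)$-separated. This is therefore a configuration with
$\Lambda=4$. Its lines are the maps $D(P(n)-\gamma-a)$ with $a\in\Z^k$.
Let
\[
 K=-D(c_2/M_j)^{1/k}\cC,\qquad q=\vol(K)=c_2N/M_j.
\]
For large $d$ and $j$, we have $K\subset[-1,1]^k$ and
\begin{equation}\label{eq:q}
 c_3\eta\le(1-\varepsilon)q,\qquad q\le c_2\eta.
\end{equation}
Let $E=G+\cB_j$. A displacement in $\cB_j$ changes $P(n)$ by at most
$2\varepsilon M_j^{-1/k}$ for $n\le M_j$. By \eqref{eq:margins}, the set
$E$ is disjoint from $T=\bigcup_\ell\ell^{-1}(K)$.

We next bound the neighborhoods of $E$. If $|x|,|y|\le1$, then
\[
 |\alpha|\le\frac2{D\eta M_-^d},\qquad
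 |\beta|\le\frac{M_j}{D\eta M_-^d}.
\]
Since $D\ge\eta M_{j-1}^{1/k}/4$, such a point lies in $\zeta\cB_{j-1}$.
Hence
\[
 E_W\subset G+(R^{-1}+W\zeta)\cB_{j-1}.
\]
By \eqref{eq:dlarge}, this gives $E_{6w_0}\subset G+\cB_{j-1}$. It also
gives $E_W\subset G+\cB_{j-1-\tau}$, where $\tau\ge0$ is the least
integer with $W\le R^\tau$. For $1\le W\le W_*\le M_j^2$, we have
$\tau\le j-1$ and $\mu^\tau\le\mu W^\kappa$. The induction hypothesis
therefore yields
\[
 m(E)\le\mu^2H\mu^{-j}\le4H\mu^{-j}.
\]

Choose a scale $w\in(w_0,2w_0]$. The sets $E$ and $T\cap E_{3w}$ are
disjoint subsets of $G+\cB_{j-1}$. By Lemma~\ref{lem:small}, the choice
of $w_0$, \eqref{eq:dlarge} and \eqref{eq:q},
\[
 p_{j-1}-p_j\ge qp_j-C_3(qw^{-\sigma/2}+q^2w^\kappa)\,m(E)
 \ge qp_j-\varepsilon qH\mu^{-j}.
\]
Using the induction hypothesis and \eqref{eq:q} once more, we get
\[
 (1+q)p_j\le(\mu+\varepsilon q)H\mu^{-j}\le(1+q)H\mu^{-j}.
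\]
This proves \eqref{eq:sharp}.

Finally, choose an $\varepsilon M_J^{-1/k}$-dense set of $O(M_J)$ points
of $\T^k$. Suppose that $(\alpha,\beta)\in\Omega$ and that some point of
$\T^k$ lies in none of the sets $P(n)+(c/n)^{1/k}\cC$ with $n\ge n_0$. By
\eqref{eq:margins}, $(\alpha,\beta)$ belongs to the set $G$ of one of the
chosen points. These parameters therefore have measure
\[
 O(HM_J\mu^{-J})
 =O\Bigl(H\Bigl(\frac{1+\eta}{1+c_3\eta}\Bigr)^J\Bigr),
\]
which tends to zero as $J\to\infty$. A countable union over $n_0$ and
$\Omega$ proves the theorem.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:poly}]
Apply Theorem~\ref{thm:constant} with $\cC=[-1/2,1/2]^k$ and $c=2^k$. It
shows that the constant $C=1$ works for all $d\ge d_0(k)$.
Theorem~\ref{thm:linear} handles the finitely many remaining degrees
$d\ge3$, as well as $d=2$.
\end{proof}

\end{document}
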